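\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\Sq}{\mathop{\mathrm{Sq}}\nolimits}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
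\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Hypothesis}[subsection]{Hypothesis}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}

\begin{document}
\title{Support varieties and tensor ideals for modules over a reductive group.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$ with simply
connected commutator subgroup. We show that every nonempty $G$-stable closed
cone in the cohomological variety of a Frobenius kernel $G_r$ is the support
variety of a finite dimensional $G$-module. There is no restriction on $p$
or $r$. We also show that thick tensor ideals in the bounded derived category
of $G$-modules are detected on finite subgroup schemes. For $\GL_n$ and
$\SL_n$, and for the other simple groups in good characteristic, they are
determined by support varieties over the Frobenius kernels.
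\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected
reductive group $G$ over $k$ whose commutator subgroup is simply connected.
Write $G_r$ for the $r$-th Frobenius kernel. The ring $H^\ev(G_r,k)$ is finitely
generated \cite{FS}, and a finite dimensional $G_r$-module $M$ has a support
variety $\supp_r(M)$, which is a closed cone in the spectrum of this ring.
If $M$ is a $G$-module, then the cone is stable under $G$.
We ask which $G$-stable cones arise from $G$-modules, and how much the cones
$\supp_r(M)$ together know about $M$.

For $r=1$ the first question goes back to Friedlander and Parshall \cite{FP}.
Nakano and Tanisaki \cite{NT} realized large families of orbit closures in good
characteristic. For large $p$ the tilting modules realize all nilpotent orbit
closures \cite{AHR}. We know of no general answer for small $p$, or for $r\geq2$,
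where there may be infinitely many stable cones.
The second question asks for an analogue of the classification of thick tensor
ideals for finite group schemes \cite{FPe}, \cite{BIKP} and for quantum groups
in characteristic zero \cite{BKN}. Friedlander \cite{Friedlander} classifies
those ideals that satisfy a completeness condition with respect to a Frobenius
kernel, in terms of the subsets that happen to be realizable.

In the first question we allow coefficients.
Let $A$ be a finitely generated commutative $k$-algebra with rational $G$-action,
subject to the following

\begin{Hypothesis}\label{hypo}
Either $A=k$, or $A$ has a good filtration and so does the symmetric algebra on
each fundamental representation $\nabla(\varpi_i)$ of the commutator subgroup
of $G$.
\end{Hypothesis}

The second alternative is the setting of van der Kallen \cite{vdK}.
When $A=k$ nothing is required of $p$.

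\begin{Theorem}\label{realize}
Let $r\geq1$ and let $Z$ be a $G$-stable closed cone in $\Spec H^\ev(G_r,A)$.
Then $Z=\supp_r(M)$ for some bounded complex $M$ of finitely generated projective
$A$-modules with compatible $G$-action. If $A=k$ and $Z$ is nonempty, then one
may take for $M$ a finite dimensional $G$-module.
\end{Theorem}

For an affine group scheme $\Gamma$ of finite type, let $\D(\Gamma)$ be the
bounded derived category of finite dimensional $\Gamma$-modules. Let $\gen M$ be
the thick tensor ideal generated by an object $M$. So $\gen M$ consists of the
objects obtained from $M$ by shifts, cones, direct summands and tensor products
with arbitrary objects.

\begin{Theorem}\label{detect}
Let $M,N\in\D(G)$.
\begin{enumerate}
\item Let $k$ be uncountable. Then $N\in\gen M$ if and only if
$N|_\Gamma\in\gen{M|_\Gamma}$ for every finite subgroup scheme $\Gamma$ of $G$.
\item Let $G$ be $\GL_n$ or $\SL_n$, or let $G$ be simple, not of type $A$, with
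$p$ good. Then $N\in\gen M$ if and only if $\supp_r(N)\subseteq\supp_r(M)$ for
all $r$.
\end{enumerate}
\end{Theorem}

In particular the support varieties separate the tensor ideals of tilting modules.

\begin{Corollary}\label{tilting}
Let $G$ be as in part 2 and let $M$, $N$ be tilting modules. Then $N$ is a direct
summand of $M\otimes M'$ for some tilting module $M'$ if and only if
$\supp_r(N)\subseteq\supp_r(M)$ for all $r$.
\end{Corollary}

For theorem \ref{realize} we need a bound on cohomology. For $A=k$ it follows from
Kempf vanishing, and for other $A$ we use the idea of \cite{vdK}. There one bounds the
cohomology of a noetherian module by passing to its Grosshans graded module and
resolving over a polynomial algebra with good filtration. Here such a bound
confines a spectral sequence to finitely many columns, so that a $p$-power of a
cohomology class of $G_r$ lifts to a larger group. We then cut out $Z$ one
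equation at a time, in the way one builds generalized Moore spectra \cite{HS}.
Theorem \ref{detect} needs another argument. We adapt to infinite group schemes
Serre's use of Steenrod operations \cite{Serre}, which was carried over to finite
group schemes in \cite{SFB}, \cite{Bendel}, \cite{Suslin}.

\section{Recollections}
Our general reference is \cite{Jantzen}. Let $B=TU$ be the Borel subgroup of the
negative roots and put $\ell=\dim G/B$. For dominant $\lambda$ put
$\nabla(\lambda)=\ind_B^G\lambda$. A layer in a good filtration may be any direct
sum of copies of a $\nabla(\lambda)$. Modules with good filtration are acyclic,
and a tensor product of two of them again has a good filtration.
Choose a character $\rho$ that takes the value one on every simple coroot, and let
$\St_t=\nabla((p^t-1)\rho)$ be the $t$-th Steinberg module. It is projective over
$G_t$, and its dual has a good filtration.

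\subsection{Supports}\label{supports}
For a closed subgroup scheme $\Gamma$ of $G$, consider the derived category of
$A$-modules with compatible $\Gamma$-action. Let $\D(\Gamma,A)$ be the full
subcategory of complexes that are perfect over $A$. Every noetherian object is a
quotient of $A\otimes Y$ for a finite dimensional $\Gamma$-module $Y$. So we may
represent objects of $\D(\Gamma,A)$ by bounded complexes of finitely generated
projective $A$-modules with $\Gamma$-action. The graded morphisms are
$$\Ext^*_\Gamma(K,L)=H^*(\Gamma,\Hom_A(K,L)).$$

Put $H=H^\ev(G_r,A)$. The algebra $A$ is finite over its $p^r$-th powers, which
are $G_r$-invariant. So by \cite[Theorem 1.5]{FS} the ring $H$ is finitely
generated and $\Ext^*_{G_r}(K,L)$ is a noetherian $H$-module.
The image of $H$ in $\Ext^*_{G_r}(K,K)$ is central. We define $\supp_r(K)$ to be
the support of the $H$-module $\Ext^*_{G_r}(K,K)$. It is also the union of the
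supports of all the $\Ext^*_{G_r}(Y,K)$. Write $V(\varphi)$ for the zero set of
$\varphi\in H$. The long exact sequence for $\Ext^*_{G_r}(Y,-)$ and Nakayama's
lemma give

\begin{Lemma}\label{cone}
Let $K\in\D(G_r,A)$ and let $\varphi\in H$ be homogeneous. The cone of
multiplication by $\varphi$ on $K$ has support $\supp_r(K)\cap V(\varphi)$.
\end{Lemma}

We will also use that for $M,N\in\D(G_r)$ one has
\begin{equation}\label{finite}
N\in\gen M\quad\Longleftrightarrow\quad\supp_r(N)\subseteq\supp_r(M).
\end{equation}
For the stable module category this is the classification in \cite{FPe},
\cite{BIKP}. It carries over to $\D(G_r)$ because a nonzero ideal contains the
projective modules, as one sees by tensoring with $k[G_r]$.

\subsection{A polynomial algebra and the Steinberg module}
Let $X$ be a noetherian $A$-module with compatible $G$-action. We want
$X\otimes\End(\St_t)$ to be acyclic for large $t$. Taking invariants under a torus
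is exact, so we may replace $G$ by its commutator subgroup.

First let $Y$ be any $G$-module with only finitely many weights. For large $t$ all
weights of $Y\otimes(p^t-1)\rho$ are dominant. By Kempf vanishing
$$Y\otimes\St_t=\ind_B^G(Y\otimes(p^t-1)\rho)$$
then has a good filtration. This settles the case $A=k$.

In the other case of hypothesis \ref{hypo} we use the Grosshans filtration
\cite{Grosshans}. It is an exhaustive increasing filtration by $G$-submodules,
indexed by the nonnegative integers. We quote two facts from \cite[\S2.4]{vdK}.
First, $\gr X$ is a noetherian $\gr A$-module. Second, there are a diagonalizable
group $D$, a graded polynomial algebra $P$ with $G\times D$-action, and a graded
$G$-equivariant surjection $P^D\to\gr A$. Here $P=P_0\otimes P'$, where $P_0$ has
degree zero and trivial action, while $P'$ has a good filtration and is the
symmetric algebra on a finite dimensional $G$-module placed in positive degrees.

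Put $Q=P\otimes_{P^D}\gr X$. This is a finitely generated graded $P$-module, and
$\gr X=Q^D$ is a direct summand of the $G$-module $Q$. By the syzygy theorem
there is an exact sequence of graded $P$-modules with $G$-action
$$0\to Q_m\to P\otimes Y_{m-1}\to\cdots\to P\otimes Y_0\to Q\to0,$$
with the $Y_i$ finite dimensional and $Q_m$ finitely generated projective.
So $Q_m$ is free over $P'$. Filter it by the $P'$-submodules generated in degrees
at most $a$, for increasing $a$. There are finitely many layers. Each has the form
$P'\otimes Y$, where $Y$ is finite over $P_0$ and therefore has finitely many
weights. The $P\otimes Y_i$ have this form too.

Thus for large $t$ every term to the left of $Q$ becomes acyclic when tensored
with $\End(\St_t)$. By dimension shifting the same holds for $Q$, hence for each
$\gr_iX$. Cohomology commutes with direct limits, so it holds for $X$. This gives

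\begin{Lemma}\label{acyclic}
Let $X$ be a noetherian $A$-module with compatible $G$-action. If $t$ is large,
then $H^i(G,X\otimes\End(\St_t))=0$ for $i>0$.
\end{Lemma}

Now let $X$ only have a compatible $B$-action. It defines a coherent sheaf on
$G/B\times\Spec A$. So the $R^j\ind_B^GX$ are noetherian $A$-modules, and they
vanish for $j>\ell$. Apply lemma \ref{acyclic} to them and use the spectral sequence
$$H^i(G,R^j\ind_B^G(X)\otimes\End(\St_t))\Rightarrow
H^{i+j}(B,X\otimes\End(\St_t)).$$
We get a bound that does not depend on $X$.

\begin{Lemma}\label{bound}
Let $X$ be a noetherian $A$-module with compatible $B$-action. If $t$ is large,
then $H^i(B,X\otimes\End(\St_t))=0$ for $i>\ell$.
\end{Lemma}

\section{Realizing}
Put $\bar G=G/G_r$, $\bar B=B/B_r$ and $B'=G_rB$. Then $B'/G_r=\bar B$ and
$G/B'=\bar G/\bar B$. The group $\bar G$ acts on $H$. It also acts on the
Frobenius twist $\bar A=A^{(r)}$, and the pair $\bar G$, $\bar A$ satisfies
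hypothesis \ref{hypo}. The Frobenius map $\bar A\to A^{G_r}$ makes $A$ a finite
$\bar A$-module.

\begin{Lemma}\label{cut}
Let $K\in\D(B',A)$ and let $\varphi\in H$ be homogeneous. Suppose the image $\psi$
of $\varphi$ in $\E=\Ext^*_{G_r}(K,K)$ spans a $B$-stable subspace. Then some
object of $\D(B',A)$ has support $\supp_r(K)\cap V(\varphi)$.
\end{Lemma}

\paragraph{Proof}
Let $e$ be the degree of $\varphi$, and let $\nu$ be a character of $\bar B$ for
which $\psi$ is invariant in $\E\otimes\nu$. Put $n=p^\ell$. Only finitely many
$\E^b$ with $b\leq ne$ are nonzero, and each is a noetherian $\bar A$-module.
By lemma \ref{bound} there is a Steinberg module $S$ of $\bar G$ with
\begin{equation}\label{columns}
H^a(\bar B,\E^b\otimes\End(S)\otimes\nu^n)=0\qquad\mbox{for $a>\ell$, $b\leq ne$.}
\end{equation}
Put $L=K\otimes S$. As $G_r$ acts trivially on $S$, the support of $L$ is that
of $K$, and $\Ext^*_{G_r}(L,L)=\E\otimes\End(S)$. The differential graded algebra
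$\bigoplus_{j\geq0}\End_A(L)\otimes\nu^j$ has a multiplicative Hochschild--Serre
spectral sequence
$$E_2^{ab}=\bigoplus_jH^a(\bar B,\E^b\otimes\End(S)\otimes\nu^j)\Rightarrow
\bigoplus_j\Ext^{a+b}_{B'}(L,L\otimes\nu^j).$$
We view $\psi$ as an element of the summand $j=1$ of $E_2^{0e}$. It is central and
of even degree. For any central $x\in E_s$ of even degree one has
$d_s(x^p)=px^{p-1}d_s(x)=0$, and $x^p$ is central in $E_{s+1}$. So $\psi^n$
survives to $E_{\ell+2}$. The later differentials on it vanish by (\ref{columns}).
Hence there is a morphism $L\to L\otimes\nu^n[ne]$ in $\D(B',A)$ whose restriction
to $G_r$ is multiplication by $\varphi^n$. Take its cone and apply
lemma \ref{cone}.\qed

\subsection{Cutting out $Z$}
Let $I$ be the radical ideal of $Z$. It is generated by a finite dimensional graded
$G$-submodule. Choose a basis $\varphi_1,\ldots,\varphi_s$ of this submodule
consisting of homogeneous weight vectors, ordered by increasing height.
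Then the span of $\varphi_1,\ldots,\varphi_i$ is $B$-stable for each $i$.

We construct $K_i\in\D(B',A)$ with support
$V(\varphi_1)\cap\cdots\cap V(\varphi_i)$, starting from $K_0=A$.
Given $K_{i-1}$, choose a power $q$ of $p$ so that
$\varphi_1^q,\ldots,\varphi_{i-1}^q$ map to zero in
$\Ext^*_{G_r}(K_{i-1},K_{i-1})$. Raising to the power $q$ is additive on $H$.
So a $B$-translate of $\varphi_i^q$ is a linear combination of
$\varphi_1^q,\ldots,\varphi_i^q$. Therefore lemma \ref{cut} applies to $K_{i-1}$
and $\varphi_i^q$, and it produces $K_i$. Put $K=K_s$. Its support is $Z$.

\subsection{From $B'$ to $G$}
For $X\in\D(B',A)$ let $\F(X)$ be the sheaf on $\bar G/\bar B$ associated with the
$\bar B$-module $H^*(G_r,X)$. As $\bar G$ acts on $H$, this is a coherent sheaf on
$\bar G/\bar B\times\Spec H$. Its restriction to the fiber over the base point of
$\bar G/\bar B$ is $H^*(G_r,X)$. The complex $R\ind_{B'}^GX$ is perfect over $A$,
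being the direct image of a perfect complex on $\bar G/\bar B\times\Spec A$.
The group $G_r$ acts trivially on $\bar G/\bar B$, so we have an $H$-linear
spectral sequence
\begin{equation}\label{leray}
H^a(\bar G/\bar B,\F(X))\Rightarrow H^*(G_r,R\ind_{B'}^GX),\qquad0\leq a\leq\ell.
\end{equation}
Compare \cite[I.6.12]{Jantzen}.

By Serre's theorem we can choose a dominant character $\lambda$ of $\bar B$ so that
$\F(\End_A(K)\otimes\lambda)$ is globally generated and has no higher cohomology.
Put
$$M=R\ind_{B'}^G(\End_A(K)\otimes\lambda).$$
By (\ref{leray}) the $H$-module $H^*(G_r,M)$ maps onto $\Ext^*_{G_r}(K,K)$.
So $\supp_r(M)$ contains $Z$.

For the other inclusion take $X=\Hom_A(M,A)\otimes_A\End_A(K)\otimes\lambda$.
By the tensor identity $R\ind_{B'}^GX=\End_A(M)$. The ring $H$ acts on
$H^*(G_r,X)$ through $\Ext^*_{G_r}(K,K)$, so a power of $I$ kills $H^*(G_r,X)$.
This power is $\bar G$-stable and therefore kills the sheaf $\F(X)$. Then by
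(\ref{leray}) a further power kills $\Ext^*_{G_r}(M,M)$. Thus $\supp_r(M)=Z$.

Finally let $A=k$ and let $Z$ be nonempty, so that it contains the origin.
Any finite dimensional $G$-module $Y$ is a quotient of $\End(\St_r)\otimes Y$,
which is projective over $G_r$. So $M$ has a left resolution by finite dimensional
$G$-modules that are projective over $G_r$. A syzygy module $M'$ far enough to the
left differs from a shift of $M$ by a bounded complex of such modules.
Hence $M'$ and $M$ have the same support away from the origin, and the module
$M'\oplus\St_r$ has support $Z$. Theorem \ref{realize} follows.\qed

\section{Detecting}
From now on $A=k$. The `only if' parts of theorem \ref{detect} are clear.
Complete the coevaluation map to a triangle
$$Y\stackrel f\to k\to M^*\otimes M\to Y[1].$$
We use the criterion of Balmer \cite{Balmer}:
\begin{equation}\label{nil}
X\in\gen M\quad\Longleftrightarrow\quad f^{\otimes n}\otimes X=0
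\mbox{ for some $n$.}
\end{equation}
Indeed, the $X$ on the right form a thick tensor ideal, and $f\otimes M=0$.
Conversely, if $f^{\otimes n}\otimes X=0$, then $X$ is a summand of
$\mathrm{cone}(f^{\otimes n})\otimes X$, which lies in $\gen M$.
The criterion holds for any affine group scheme, and $f$ is compatible with
restriction. By (\ref{nil}) the condition $N\in\gen M$ is unaffected by field
extension. So in both parts of the theorem we may assume $k$ is uncountable.

In the next three subsections $\Gamma$ is a unipotent group scheme of finite type,
and $M,N\in\D(\Gamma)$ satisfy $N\notin\gen M$.

\subsection{Choosing a point}
For $a\in H^2(\Gamma,k)$ let $C(a)$ be the cone of $a:k[-2]\to k$.
Then $a^2$ acts as zero on $C(a)$. If $a$ acts nilpotently on $X$, then
$X\in\gen{X\otimes C(a)}$, because $X$ is a summand of
$X\otimes\mathrm{cone}(a^n)$ for large $n$.

Let $W$ be a subspace of $H^2(\Gamma,k)$. Call a subspace $W_0$ of $W$ admissible if
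$$N\otimes C(a_1)\otimes\cdots\otimes C(a_m)\notin\gen M
\qquad\mbox{for all $a_1,\ldots,a_m\in W_0$.}$$
The zero subspace is admissible. By Zorn's lemma we may choose a maximal
admissible $W_0$. Hochschild cohomology groups of objects of $\D(\Gamma)$ have
countable dimension, so $W_0$ has a finite or countable basis $a_1,a_2,\ldots$. Put
$$X_m=N\otimes C(a_1)\otimes\cdots\otimes C(a_m),\qquad
\Lambda=\varinjlim_m\End^*_{\D(\Gamma)/\gen M}(X_m).$$
The graded ring $\Lambda$ is nonzero, and $H^\ev(\Gamma,k)$ maps to its center.
By (\ref{nil}) the morphisms from $X$ to $X'$ in the Verdier quotient are given by
$\varinjlim_n\Hom(Y^{\otimes n}\otimes X,X')$. So $\Lambda$ has countable dimension.

The elements of $W_0$ are nilpotent in $\Lambda$. We claim that any $b\in W$
outside $W_0$ is invertible in $\Lambda$. By maximality there are
$b_1,\ldots,b_j\in W_0+kb$ with
$N\otimes C(b_1)\otimes\cdots\otimes C(b_j)\in\gen M$. For large $m$ they all act
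nilpotently on $X_m\otimes C(b)$. Hence $X_m\otimes C(b)\in\gen M$, which proves
the claim.

Now we use Dixmier's trick. Suppose $b,b'\in W$ are independent modulo $W_0$, and
put $z=b'/b\in\Lambda$. Then $z-\mu$ is invertible for all $\mu\in k$. So $\Lambda$
contains a field of rational functions $k(z)$, which has uncountable dimension.
This is absurd. Thus $W_0$ is the kernel of a linear form $c$ on $W$, possibly zero.

Suppose a homogeneous polynomial in elements of $W$ vanishes in $H^*(\Gamma,k)$, but
not when each element is replaced by its value under $c$. Pick $b$ with $c(b)=1$.
Then a power of $b$ lies in the ideal generated by $W_0$. So $b$ is both nilpotent
and invertible in $\Lambda$, which is impossible. We conclude

\begin{Lemma}\label{point}
There is a linear form $c$ on $W$ whose kernel is admissible, and whose values
satisfy all homogeneous polynomial relations that hold in $H^*(\Gamma,k)$ between
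elements of $W$.
\end{Lemma}

\subsection{Steenrod operations}
We have $H^1(\Gamma,k)=\Hom(\Gamma,\Ga)$. Let $Fy$ denote the $p$-th power of the
function $y\in\Hom(\Gamma,\Ga)$. We recall the Steenrod operations on
$H^*(\Gamma,k)$ from \cite{May} and \cite[\S1]{SFB}. They are natural, additive and
$p$-semilinear, and they obey the Cartan formula.

For odd $p$ they are written $P^i$ and $\beta P^i$. On a class $x$ of degree $n$ one
has $P^ix=x^p$ if $2i=n$, while $P^ix=0$ if $2i>n$ and $\beta P^ix=0$ if $2i\geq n$.
For $y$ of degree one we put $\beta y=\beta P^0y$. Then
$$P^0y=Fy,\qquad P^0\beta y=\beta Fy,\qquad\beta P^0\beta y=0.$$
For $p=2$ they are written $\Sq^i$, with $\Sq^nx=x^2$ and $\Sq^ix=0$ for $i>n$.
We then put $\beta y=y^2$ and $P^0=\Sq^0$. Again $P^0y=Fy$.

Call a group scheme $E$ elementary if it embeds in a power of $\Ga$. It is then a
product of copies of $\Ga$, of Frobenius kernels of $\Ga$, and of $\Z/p$
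\cite[IV, \S3, no.~6]{DG}. Choose a basis of $H^1(E,k)$. Then $H^*(E,k)$ is a free
module over the polynomial ring on the $\beta y$, with $y$ in the basis, and the
square free monomials in the $y$ are free generators. This follows from
\cite[I.4]{Jantzen} and the K\"unneth formula.

Apply lemma \ref{point} to $W=\beta H^1(\Gamma,k)$.

\begin{Lemma}\label{serre}
If $\Gamma$ is not elementary, then there is a nonzero $\chi\in H^1(\Gamma,k)$ with
$c(\beta F^j\chi)=0$ for all $j\geq0$.
\end{Lemma}

\paragraph{Proof}
Let $\Phi$ be the intersection of the kernels of all homomorphisms $\Gamma\to\Ga$.
Then $E=\Gamma/\Phi$ is elementary, $H^1(E,k)=H^1(\Gamma,k)$, and $\Phi$ is
nontrivial. As the groups are unipotent, $H^1(\Phi,k)^E\neq0$. By the five term
exact sequence some nonzero class in $H^2(E,k)$ inflates to zero. Putting its
alternating part in normal form we get a relation in $H^2(\Gamma,k)$,
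\begin{equation}\label{xi}
\xi=\sum_{i=1}^my_iz_i+\beta y_0=0,
\end{equation}
where $y_1,z_1,\ldots,y_m,z_m$ are linearly independent, and $y_0\neq0$ if $m=0$.
If $m=0$, then applying $P^0$ repeatedly shows that $\chi=y_0$ will do.

Let $m\geq1$ and let $R$ be the span of $y_1,z_1,\ldots,y_m,z_m$. Look for the least
$\tau\geq0$ such that $F^\tau$ is not injective on $R$ or $c\beta$ is nonzero on
$F^\tau R$. If there is none, take any nonzero $\chi\in R$. If $F^\tau$ is not
injective on $R$, take a nonzero $\chi\in R$ with $F^\tau\chi=0$. In the remaining
case we apply $(P^0)^\tau$ to (\ref{xi}) and get a relation of the same shape with
$R$ replaced by $F^\tau R$. So we may assume that $c\beta$ is nonzero on $R$.

For $j\geq0$ put
\begin{align*}
\eta_j&=\sum_i\left((\beta y_i)^{p^j}F^{j+1}z_i-(\beta z_i)^{p^j}F^{j+1}y_i\right),\\
\theta_j&=\sum_i\left((\beta y_i)^{p^j}\beta F^jz_i-(\beta z_i)^{p^j}\beta F^jy_i\right).
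\end{align*}
For odd $p$ the rules above give
$$\eta_0=\beta P^0\xi,\qquad\eta_{j+1}=P^{p^j}\eta_j,\qquad
\theta_{j+1}=\beta P^{p^j}\eta_j.$$
For $p=2$ they give $\eta_0=\Sq^1\xi$, $\eta_{j+1}=\Sq^{2^{j+1}}\eta_j$ and
$\theta_{j+1}=\eta_j^2$. Also $\theta_0=0$ by commutativity. So all $\theta_j$
vanish. Now take
$$\chi=\sum_i\left(c(\beta y_i)^{1/p}z_i-c(\beta z_i)^{1/p}y_i\right).$$
It is nonzero. By semilinearity $c(\beta F^j\chi)$ is the value of the polynomial
$\theta_j$ under $c$. This value is zero by lemma \ref{point}.\qed

\subsection{Passing to the kernel}
We first work with the group $\Ga=\Spec k[s]$. Grade everything by giving $s$
weight one. The classes $F^js$ form a basis of $H^1(\Ga,k)$. The weight of $F^js$
is $p^j$, and that of $\beta F^js$ is $p^{j+1}$.
Let $S\subset k[s]$ be the module of polynomials of degree at most $d$.
It gives a triangle
$$J\stackrel g\to k\to S\to J[1],\qquad J=(S/k)[-1].$$
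Choose $t$ with $p^t>d$ and put $C=\bigotimes_{j<t}C(\beta F^js)$.
We claim that $g^{\otimes m}\otimes C=0$ for large $m$.

The module $H^*(\Ga,C)$ is the quotient of $H^*(\Ga,k)$ by the regular sequence of
the $\beta F^js$ with $j<t$. So in degree $i$ all its weights are at least
$p^t(i-t)$. The morphism $g^{\otimes m}\otimes C$ has weight zero and lies in
$$H^m(\Ga,((S/k)^*)^{\otimes m}\otimes C^*\otimes C).$$
The weights of $((S/k)^*)^{\otimes m}$ are at least $-dm$, and $C^*$ is built from
finitely many shifted one dimensional graded modules. So the weights in this
cohomology group are at least $(p^t-d)m$ minus a constant. For large $m$ they are
positive. The claim follows.

Now let $\chi$ be as in lemma \ref{serre}, and let $\Gamma'$ be its scheme theoretic
kernel. View $\Ga$-modules as $\Gamma$-modules through $\chi$.
Suppose that $u=f^{\otimes n}\otimes N$ restricts to zero on $\Gamma'$.
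By Shapiro's lemma the composite of $u$ with $N\to k[\Gamma/\Gamma']\otimes N$ is
zero. The module $k[s]$ is injective over the subgroup $\Gamma/\Gamma'$ of $\Ga$,
so $k\to k[s]$ factors through $k[\Gamma/\Gamma']$. Hence $u$ dies in
$k[s]\otimes N$, and then already in $S\otimes N$ for some $d$.

This means that $u$ factors through $g\otimes N$. By naturality of $g\otimes-$ it
follows that $f^{\otimes nm}\otimes N$ factors through $g^{\otimes m}\otimes N$.
For large $m$ the claim gives $f^{\otimes nm}\otimes N\otimes C=0$, so that
$$N\otimes\bigotimes_{j<t}C(\beta F^j\chi)\in\gen M.$$
But the $\beta F^j\chi$ lie in the kernel of $c$, which is admissible.
This contradiction proves

\begin{Lemma}\label{smaller}
If $\Gamma$ is not elementary, then $N|_{\Gamma'}\notin\gen{M|_{\Gamma'}}$ for some
proper closed subgroup scheme $\Gamma'$.
\end{Lemma}

\subsection{Finite subgroup schemes}
Let $M,N\in\D(G)$ with $N\notin\gen M$. For any $X\in\D(G)$ one has
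$H^*(G,X)=H^*(B,X)=H^*(U,X)^T$. So restriction to $U$ is faithful, and
$N|_U\notin\gen{M|_U}$ by (\ref{nil}). Choose a minimal closed subgroup scheme $E$
of $U$ with $N|_E\notin\gen{M|_E}$. By lemma \ref{smaller} it is elementary.

Write $E=\Ga^a\times E_1$ with $E_1$ finite, and put $E'=(\Ga^a)_r\times E_1$.
A finite dimensional $\Ga$-module is a module over
$k[u_0,u_1,\ldots]/(u_0^p,u_1^p,\ldots)$ on which almost all $u_i$ act as zero.
Restricting to the $r$-th Frobenius kernel means forgetting the $u_i$ with
$i\geq r$. Letting those $u_i$ act as zero defines an exact functor from
$E'$-modules to $E$-modules. For large $r$ it sends $M|_{E'}$ to $M|_E$ and
$N|_{E'}$ to $N|_E$. This functor need not respect tensor products. But over a
unipotent group scheme every object is built from $k$, so every thick subcategory
is a tensor ideal. Hence $N|_{E'}\notin\gen{M|_{E'}}$ for large $r$.
This proves part 1 of theorem \ref{detect}.

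\subsection{Frobenius kernels}
Let $G$ be as in part 2. Then each $u\in G(k)$ of order $p$ is the value at $1$ of
a homomorphism $\epsilon:\Ga\to G$ whose image commutes with the scheme theoretic
centralizer of $u$. For $\GL_n$ and $\SL_n$ take $\epsilon(t)=\exp(t\log u)$, with
both series truncated below degree $p$. It is a polynomial in $u$.
For the other groups, Seitz \cite[Theorems 1.1, 1.2]{Seitz} shows that $u$ lies in
a subgroup isomorphic to $\Ga$ that has the same centralizer in $G(k)$ as $u$.
The centralizer of $u$ is smooth because $p$ is very good \cite[I.5]{SS}.
So this subgroup will do.

Write $E=E^0\times(\Z/p)^b$ with $E^0$ connected, and choose
$\epsilon_1,\ldots,\epsilon_b$ for the generators of $(\Z/p)^b$. The image of each
$\epsilon_i$ commutes with $E$. It therefore lies in the centralizer of every
generator, and so commutes with the image of every $\epsilon_j$. Thus the inclusion
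of $E$ factors through a homomorphism
$$\tilde E=E^0\times\Ga^b\to G.$$
Then $N\notin\gen M$ over $\tilde E$. The group $\tilde E$ is elementary and
connected. By the previous subsection $N\notin\gen M$ over its Frobenius kernel
$\tilde E_r$ for large $r$. As $\tilde E_r$ maps to $G_r$, we get
$N|_{G_r}\notin\gen{M|_{G_r}}$. Now (\ref{finite}) finishes the proof of
theorem \ref{detect}.\qed

\paragraph{Proof of corollary \ref{tilting}}
Only the `if' part needs proof. Let $\mathcal T$ be the tensor category of tilting
modules. Its bounded homotopy category $K^b(\mathcal T)$ is equivalent to $\D(G)$
\cite[1.5]{BBM}. Let $\bar{\mathcal T}$ be the quotient of $\mathcal T$ by the
morphisms that factor through some $M\otimes M'$. The triangulated tensor functor
$K^b(\mathcal T)\to K^b(\bar{\mathcal T})$ kills $M$. By theorem \ref{detect} it
kills $N$. So the identity of $N$ factors through some $M\otimes M'$.\qed

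\begin{Remark}
Theorem \ref{realize} prescribes the support over one Frobenius kernel, and hence
over all smaller ones. The Steinberg modules in lemma \ref{cut} affect the supports
over the larger kernels. We have not determined which infinite sequences
$(\supp_r(M))_{r\geq1}$ occur. That is what is still missing from an explicit
description of the Balmer spectrum of $\D(G)$ for the groups in part 2 of
theorem \ref{detect}.
\end{Remark}

\begin{Remark}
The restriction on $G$ in part 2 served only to enlarge $E$ to the connected group
$\tilde E$. We do not know whether the Frobenius kernels suffice in bad
characteristic.
\end{Remark}

\end{document}
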